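\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[The $B_{2}$ Intertwining Formula]{A Short Proof of Dunkl's Intertwining Formula for the Group $B_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C52; Secondary 33C80, 44A20}
\keywords{intertwining operator, Dunkl operators, beta integral}

\begin{abstract}
The differential-difference operators of the reflection group $B_{2}$, taken with equal parameters, are intertwined with the partial derivatives by an integral transform due to Dunkl. His proof rests on transformations and computer-verified contiguity relations for balanced ${}_{4}F_{3}$-series. This paper gives an elementary proof. The beta integral reduces a generating function for the moments of Dunkl's measure to an integral in one variable, and the formula follows from three integrations by parts in that variable. The argument also gives a form of the transform with a bounded weight and no derivatives.
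\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

We give a short proof of the integral formula of Dunkl \cite{D4} for the intertwining operator of type $B_{2}$ with one parameter $\kappa$. The group $B_{2}$ acts on row vectors $x=(x_{1},x_{2})$ and consists of $\pm1,\pm\sigma_{1},\pm\sigma_{2},\pm\sigma_{1}\sigma_{2}$, where $x\sigma_{1}=(-x_{1},x_{2})$ and $x\sigma_{2}=(x_{2},x_{1})$. The four elements $\pm\sigma_{1},\pm\sigma_{2}$ are the reflections $\sigma_{\alpha}$ along the roots $\alpha=(1,0),(0,1),(1,-1),(1,1)$, and $\sum_{\sigma}$ will denote a sum over them. The operators introduced in \cite{D1} are
\begin{equation}
T_{i}f(x)=\frac{\partial f}{\partial x_{i}}(x)+\kappa\sum_{\alpha}\frac{f(x)-f(x\sigma_{\alpha})}{\langle x,\alpha\rangle}\,\alpha_{i},\qquad i=1,2. \label{ops}
\end{equation}
For $\kappa>0$ there is a unique linear map $V$ on polynomials which preserves each space of homogeneous polynomials and satisfies $V1=1$ and $T_{i}V=V\frac{\partial}{\partial x_{i}}$; see \cite{D2}, or the expositions \cite{DX,RV}. This is the only result of the theory that we assume. Put
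\[
K_{n}(x,y)=\frac{1}{n!}V^{x}\langle x,y\rangle^{n},\qquad K^{0}(x,y)=\frac{1}{8}\sum_{w\in B_{2}}\sum_{n\geq0}K_{n}(xw,y),
\]
where $V^{x}$ is $V$ in the variable $x$. The function $K^{0}$ is the Bessel function of $B_{2}$.

Dunkl expressed $V$ and $K^{0}$ as integrals against a measure $\mu$ in six variables. He evaluated the moments of $\mu$ as double sums, transformed these into balanced ${}_{4}F_{3}$-series, and finished with two contiguity relations, of seven and eight terms, proved by computer algebra. Several other formulae have been found since. Demni \cite{De} obtained an integral for $K^{0}$ with two parameters, from which Amri and Demni \cite{AD} derived Laplace-type integrals for $K^{0}$ and, by the shift principle, for the kernel $\sum K_{n}$. For general dihedral groups this kernel has been described by a series \cite{DDY}, through a differential system \cite{M}, through its Laplace transform \cite{CDL}, and by integrals over a simplex \cite{DL}. Xu \cite{X} gave a simplex integral for $V$ on a class of functions of one linear form. These are different representations, and we know of no second proof of the formula with the measure $\mu$.

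The proof below evaluates no individual moment of $\mu$. It treats all degrees at once by applying the transform to $(\lambda-\langle x,y\rangle)^{-4\kappa-1}$. The measure is Dunkl's, and so is the recurrence used to recognize $V$ (\cite[Prop.~1.3]{D3}, also used in \cite{D4}). The exponent is that of the Poisson kernel for $h$-harmonics. That dihedral kernels simplify under a transform of this kind is the theme of \cite{CDL,DL}, and Xu \cite{X} integrates such powers by the several-variable form of the beta integral (\ref{beta}). The measure on the disc in Lemma \ref{disc} and the integration by parts (\ref{ibp}) are classical, and both are used in \cite{AD}. What is added here is the factorization for $\mu$ in Proposition \ref{gen}, the formula of Theorem \ref{new}, and the identities of Proposition \ref{two}.

\subsection{The measure and the formulae}

Assume $\kappa>\frac{1}{2}$ throughout. Let $\Omega$ be the set of points $(u,\theta,\psi_{1},\psi_{2},\phi_{1},\phi_{2})$ in $[0,1]\times[0,\pi]^{5}$, and let $\mu$ be the probability measure on $\Omega$ with density proportional to
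\[
\left(u(1-u)\sin\psi_{1}\sin\psi_{2}\sin\theta\right)^{2\kappa-1}\left(\sin\phi_{1}\sin\phi_{2}\right)^{2\kappa-2}.
\]
Define
\begin{align*}
q_{1}&=u\cos\psi_{1}, & q_{4}&=u(\cos\psi_{1}\cos\theta+\sin\psi_{1}\sin\theta\cos\phi_{1}),\\
q_{2}&=(1-u)\cos\psi_{2}, & q_{3}&=(1-u)(\cos\psi_{2}\cos\theta+\sin\psi_{2}\sin\theta\cos\phi_{2}),
\end{align*}
and, with $\partial_{i}=\partial/\partial q_{i}$,
\begin{gather*}
\tau(q)=\begin{pmatrix}q_{1}&q_{3}\\ q_{2}&q_{4}\end{pmatrix},\qquad g_{0}=2(q_{1}+q_{4}),\qquad g_{3}=q_{1}q_{4}-q_{2}q_{3},\\
D_{0}=(q_{1}+q_{4})(\partial_{1}+\partial_{4})-(q_{2}-q_{3})(\partial_{2}-\partial_{3}).
\end{gather*}
The following is the main result of \cite{D4}. Its version for functions other than polynomials is Theorem \ref{pure} below.

\begin{theorem}[Dunkl]\label{main}
Let $f$ be a homogeneous polynomial of degree $n$. Then
\begin{align}
Vf(x)&=\int_{\Omega}g_{0}\,f(x\tau(q))\,d\mu && \text{for $n$ odd},\label{odd}\\
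Vf(x)&=\int_{\Omega}\Big(1+g_{3}+\frac{1}{4\kappa+n}D_{0}\Big)f(x\tau(q))\,d\mu && \text{for $n$ even}.\label{even}
\end{align}
Moreover
\begin{equation}
K^{0}(x,y)=\int_{\Omega}\exp\langle x\tau(q),y\rangle\,d\mu. \label{bessel}
\end{equation}
\end{theorem}

We reach it through a formula that is easier both to state and to verify. The simplification comes from letting the weight depend on $u$ and $\theta$ as well as on $q$.

\begin{theorem}\label{new}
For every polynomial $f$,
\begin{equation}
Vf(x)=\int_{\Omega}g\,f(x\tau(q))\,d\mu,\qquad g=2u(1+\cos\theta)+2(q_{1}+q_{4}). \label{newV}
\end{equation}
\end{theorem}

We begin with a change of variables. Write $c=\cos\theta$, and let $\nu$ be the probability measure on $[-1,1]$ proportional to $(1-c^{2})^{\kappa-1}dc$.

\begin{lemma}\label{disc}
The angles $\psi_{i},\phi_{i}$ can be replaced by two points $\xi,\eta$ of the unit disc so that
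\begin{align*}
q_{1}&=u\left(\xi_{1}\cos\tfrac{\theta}{2}-\xi_{2}\sin\tfrac{\theta}{2}\right), & q_{2}&=(1-u)\left(\eta_{1}\cos\tfrac{\theta}{2}-\eta_{2}\sin\tfrac{\theta}{2}\right),\\
q_{4}&=u\left(\xi_{1}\cos\tfrac{\theta}{2}+\xi_{2}\sin\tfrac{\theta}{2}\right), & q_{3}&=(1-u)\left(\eta_{1}\cos\tfrac{\theta}{2}+\eta_{2}\sin\tfrac{\theta}{2}\right),
\end{align*}
and $d\mu=d\nu(c)\,dm(u,\xi,\eta)$, where $m$ is the probability measure proportional to
\[
(u(1-u))^{2\kappa-1}(1-|\xi|^{2})^{\kappa-3/2}(1-|\eta|^{2})^{\kappa-3/2}\,du\,d\xi\,d\eta.
\]
\end{lemma}

\begin{proof}
The map $(\psi_{1},\phi_{1})\mapsto\zeta=(\cos\psi_{1},\sin\psi_{1}\cos\phi_{1})$ takes $(0,\pi)^{2}$ bijectively onto the open disc. Its Jacobian is $\sin^{2}\psi_{1}\sin\phi_{1}$, and $1-|\zeta|^{2}=(\sin\psi_{1}\sin\phi_{1})^{2}$. So the density of $\zeta$ is proportional to $(1-|\zeta|^{2})^{\kappa-3/2}$, which is invariant under rotations. Since $q_{1}=u\langle\zeta,(1,0)\rangle$ and $q_{4}=u\langle\zeta,(\cos\theta,\sin\theta)\rangle$, we take for $\xi$ the rotation of $\zeta$ through $-\theta/2$. Construct $\eta$ from $(\psi_{2},\phi_{2})$ in the same way.
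\end{proof}

The substitution $(\xi,\eta)\mapsto(-\xi,-\eta)$ shows that a term which is odd in $q$, with coefficients depending on $u$ and $c$, has integral zero. We refer to this as \emph{parity}. Also $\eta_{2}\mapsto-\eta_{2}$ transposes $\tau(q)$ and preserves $\mu$, $g_{3}$ and $D_{0}$, so (\ref{even}) may equally be written with $f(\tau(q)x)$, as it is in \cite{D4}.

\subsection{A generating function for the moments}

For $t\in\mathbb{R}^{4}$ and $\lambda_{1},\lambda_{2}>\sum_{i}|t_{i}|$ set
\[
\ell=\sum_{i=1}^{4}t_{i}q_{i},\qquad P=\lambda_{1}^{2}-t_{1}^{2}-t_{4}^{2}-2ct_{1}t_{4},\qquad Q=\lambda_{2}^{2}-t_{2}^{2}-t_{3}^{2}-2ct_{2}t_{3}.
\]

\begin{proposition}\label{gen}
For each fixed $c$,
\begin{equation}
\int\left(\lambda_{1}u+\lambda_{2}(1-u)-\ell\right)^{-4\kappa}dm=(PQ)^{-\kappa}. \label{PQ}
\end{equation}
\end{proposition}

\begin{proof}
For $X,Y,\beta>0$ the substitution $r'=rX/(rX+(1-r)Y)$ gives the classical formula
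\begin{equation}
\frac{1}{B(\beta,\beta)}\int_{0}^{1}\frac{(r(1-r))^{\beta-1}\,dr}{(rX+(1-r)Y)^{2\beta}}=(XY)^{-\beta}. \label{beta}
\end{equation}
By Lemma \ref{disc}, $\ell=u\langle\xi,v\rangle+(1-u)\langle\eta,v'\rangle$ for vectors $v,v'$ with $\lambda_{1}^{2}-|v|^{2}=P$ and $\lambda_{2}^{2}-|v'|^{2}=Q$. By (\ref{beta}) with $\beta=2\kappa$, the integral over $u$ is
\[
(\lambda_{1}-\langle\xi,v\rangle)^{-2\kappa}(\lambda_{2}-\langle\eta,v'\rangle)^{-2\kappa}.
\]
The component $s$ of $\xi$ in the direction of $v$ has density proportional to $(1-s^{2})^{\kappa-1}$. Put $s=2r-1$ and apply (\ref{beta}) with $\beta=\kappa$, $X=\lambda_{1}-|v|$, $Y=\lambda_{1}+|v|$. The first factor integrates to $P^{-\kappa}$, and likewise the second to $Q^{-\kappa}$.
\end{proof}

From now on $\lambda_{1}=\lambda_{2}=\lambda$, except while we differentiate (\ref{PQ}). For bounded functions $\varphi$ on $\Omega$ and $h$ of $c$, write
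\begin{align*}
S[\varphi]&=\int_{\Omega}\varphi\,(\lambda-\ell)^{-4\kappa-1}d\mu=\sum_{n\geq0}\frac{(4\kappa+1)_{n}}{n!}\,\lambda^{-4\kappa-1-n}\int_{\Omega}\varphi\,\ell^{n}d\mu,\\
M[h]&=\int_{-1}^{1}h\,(PQ)^{-\kappa}d\nu.
\end{align*}
The series converges because $|\ell|\leq\sum_{i}|t_{i}|<\lambda$. Apply $\partial_{\lambda_{1}}$, $\partial_{t_{1}}+\partial_{t_{4}}$, $\partial_{\lambda_{2}}$ and $\partial_{t_{2}}-\partial_{t_{3}}$ to (\ref{PQ}), and integrate over $c$. With $a=t_{1}+t_{4}$ and $b=t_{2}-t_{3}$ this gives
\begin{align}
S[2uh]&=\lambda M\Big[\frac{h}{P}\Big], & S[2(q_{1}+q_{4})]&=aM\Big[\frac{1+c}{P}\Big],\label{SP}\\
S[2(1-u)h]&=\lambda M\Big[\frac{h}{Q}\Big], & S[2(q_{2}-q_{3})]&=bM\Big[\frac{1-c}{Q}\Big].\label{SQ}
\end{align}
Our other tool is integration by parts against $(1-c^{2})^{\kappa}$. For $F\in C^{1}[-1,1]$,
\begin{equation}
\int_{-1}^{1}(1-c^{2})\,\partial_{c}F\,d\nu=2\kappa\int_{-1}^{1}cF\,d\nu. \label{ibp}
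\end{equation}

\subsection{Contents}

Section 2 first passes from polynomials to continuous functions. It then proves Theorem \ref{new} and deduces Theorem \ref{main} with the help of two moment identities. These are proved in Section 3, and Section 4 has some remarks.

\section{The Intertwining Operator}

\subsection{Integrals for continuous functions}

This subsection draws consequences from Theorems \ref{main} and \ref{new} and is not used in their proofs.

The matrix $\tau(q)$ is the sum of a diagonal matrix of norm at most $u$ and an antidiagonal matrix of norm at most $1-u$, so $|x\tau(q)|\leq|x|$. Hence (\ref{newV}) extends $V$ to the continuous functions on any disc $|x|<R$. The extension is bounded in the supremum norm on each disc $|x|\leq r<R$, and by the Weierstrass theorem it is the only one with this property. It is also bounded in the $C^{1}$ norm on these discs, so polynomial approximation gives $T_{i}Vf=V\frac{\partial f}{\partial x_{i}}$ for all $f$ of class $C^{1}$.

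Let $\omega f(x)=\int_{0}^{1}f(sx)s^{4\kappa-1}ds$. The following is \cite[Theorem 3]{D4}.

\begin{theorem}[Dunkl]\label{pure}
If $\kappa>\frac{3}{2}$ and $f$ is continuous on $|x|<R$, then on this disc
\[
Vf(x)=\int_{\Omega}(1+g_{0}+g_{3})f(x\tau(q))\,d\mu+(2\kappa-3)\int_{\Omega}\widetilde{g}_{0}\,\omega f(x\tau(q))\,d\mu,
\]
where
\[
\widetilde{g}_{0}=\frac{1}{1+c}\Big(\frac{q_{1}+q_{4}}{u\sin\phi_{1}\sin\psi_{1}}\Big)^{2}-\frac{1}{1-c}\Big(\frac{q_{2}-q_{3}}{(1-u)\sin\phi_{2}\sin\psi_{2}}\Big)^{2}.
\]
\end{theorem}

\begin{proof}
In the coordinates of Lemma \ref{disc},
\[
D_{0}=2\xi_{1}\partial_{\xi_{1}}-2\eta_{2}\partial_{\eta_{2}},\qquad\widetilde{g}_{0}=\frac{2\xi_{1}^{2}}{1-|\xi|^{2}}-\frac{2\eta_{2}^{2}}{1-|\eta|^{2}}.
\]
For $\kappa>\frac{3}{2}$ the function $\widetilde{g}_{0}$ is integrable, and the density of $m$ vanishes on the boundary circles. So for a polynomial $F(q)$,
\[
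\int_{\Omega}\xi_{1}\partial_{\xi_{1}}F\,d\mu=\int_{\Omega}\Big(\frac{(2\kappa-3)\xi_{1}^{2}}{1-|\xi|^{2}}-1\Big)F\,d\mu.
\]
Subtracting the same formula for $\eta_{2}$ gives $\int D_{0}F\,d\mu=(2\kappa-3)\int\widetilde{g}_{0}F\,d\mu$. If $f$ is a homogeneous polynomial of degree $n$, then $\omega f=f/(4\kappa+n)$, and by parity the assertion reduces to (\ref{odd}) or (\ref{even}). Both sides are bounded in the supremum norm on $|x|\leq r$, so the general case follows by approximation.
\end{proof}

\subsection{Proof of the intertwining formulae}

We first recall the criterion of \cite{D3}, with its proof.

\begin{lemma}\label{crit}
For fixed $y$, the functions $k_{n}(x)=K_{n}(x,y)$ are the only solution of $k_{0}=1$ and
\begin{equation}
(4\kappa+n)k_{n}(x)-\langle x,y\rangle k_{n-1}(x)=\kappa\sum_{\sigma}k_{n}(x\sigma),\qquad n\geq1. \label{rec}
\end{equation}
\end{lemma}

\begin{proof}
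Multiply $T_{i}K_{n}=y_{i}K_{n-1}$ by $x_{i}$ and sum over $i$. By (\ref{ops}) and Euler's identity the result is (\ref{rec}). If two solutions agree at index $n-1$, their difference $d$ at index $n$ satisfies $(4\kappa+n)d(x)=\kappa\sum_{\sigma}d(x\sigma)$. At a point of a $B_{2}$-orbit where $|d|$ is largest we get $(4\kappa+n)|d|\leq4\kappa|d|$. Thus $d=0$.
\end{proof}

Now take $t=(x_{1}y_{1},x_{2}y_{1},x_{1}y_{2},x_{2}y_{2})$, so that $\ell=\langle x\tau(q),y\rangle$ and $a=\langle x,y\rangle$. The powers $\langle x,y\rangle^{n}$ span the homogeneous polynomials of degree $n$ in $x$, so it suffices to check the formulae for $V$ when $f(x\tau(q))=\ell^{n}$. The essential property of this $t$ is
\[
t_{1}t_{4}=t_{2}t_{3}=:p.
\]
It gives
\begin{equation}
\lambda^{2}-a^{2}=P-2p(1-c),\qquad\lambda^{2}-b^{2}=Q+2p(1+c). \label{ab}
\end{equation}
It also gives $\partial_{c}P=\partial_{c}Q=-2p$, while $\partial_{\lambda}P=\partial_{\lambda}Q=2\lambda$. Hence
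\begin{equation}
p\,\partial_{\lambda}F=-\lambda\,\partial_{c}F\qquad\text{when $F$ is a function of $P$ and $Q$ alone.} \label{swap}
\end{equation}

\begin{proof}[Proof of Theorem \ref{new}]
Fix $y$ and set $k_{n}(x)=\frac{1}{n!}\int g\,\ell^{n}d\mu$. Then $k_{0}=1$, since $u$ and $c$ are independent with means $\frac{1}{2}$ and $0$. We must verify (\ref{rec}). By (\ref{SP}),
\[
H(x):=\sum_{n\geq0}(4\kappa+1)_{n}\,k_{n}(x)\,\lambda^{-4\kappa-1-n}=S[g]=(\lambda+a)M\Big[\frac{1+c}{P}\Big].
\]
Comparing coefficients of $\lambda^{-4\kappa-1-n}$ shows that (\ref{rec}) follows from
\begin{equation}
-\partial_{\lambda}\big((\lambda-a)H(x)\big)=\kappa\sum_{\sigma}H(x\sigma). \label{ode}
\end{equation}

Replacing $x$ by $-x$ changes the sign of $a$ and fixes $P$ and $Q$. Replacing $x$ by $x\sigma_{1}$ has the same effect on $P$ and $Q$ as $c\mapsto-c$, which preserves $\nu$. Replacing $x$ by $x\sigma_{2}$ interchanges $P$ and $Q$. So for $w=1,\sigma_{1},\sigma_{2},\sigma_{1}\sigma_{2}$ the sum $H(xw)+H(-xw)$ equals, respectively,
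\begin{equation}
2\lambda M\Big[\frac{1+c}{P}\Big],\quad2\lambda M\Big[\frac{1-c}{P}\Big],\quad2\lambda M\Big[\frac{1+c}{Q}\Big],\quad2\lambda M\Big[\frac{1-c}{Q}\Big]. \label{four}
\end{equation}
The right side of (\ref{ode}) is $\kappa$ times the sum of the two middle terms.

For the left side, (\ref{ab}) gives
\[
(\lambda-a)H(x)=\int(1+c)(PQ)^{-\kappa}d\nu-2p\int(1-c^{2})P^{-\kappa-1}Q^{-\kappa}d\nu.
\]
Differentiate, and apply (\ref{swap}) and then (\ref{ibp}) to the second integral:
\begin{align*}
-\partial_{\lambda}\big((\lambda-a)H(x)\big)&=2\kappa\lambda M\Big[\frac{1+c}{P}+\frac{1+c}{Q}\Big]-2\lambda\int(1-c^{2})\,\partial_{c}\big(P^{-\kappa-1}Q^{-\kappa}\big)d\nu\\
&=2\kappa\lambda M\Big[\frac{1+c}{P}+\frac{1+c}{Q}\Big]-4\kappa\lambda M\Big[\frac{c}{P}\Big]\\
&=2\kappa\lambda M\Big[\frac{1-c}{P}+\frac{1+c}{Q}\Big].
\end{align*}
This is (\ref{ode}), and Lemma \ref{crit} gives $k_{n}(x)=K_{n}(x,y)$.
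\end{proof}

To pass to Dunkl's formula, split the weight as
\begin{equation}
g=g_{0}+1+(2u-1)c+(2u-1+c). \label{split}
\end{equation}
The last two terms correspond to $g_{3}$ and $D_{0}$, by the following identities, which are proved in Section 3.

\begin{proposition}\label{two}
For $\ell=\langle x\tau(q),y\rangle$ and $n\geq0$,
\begin{align}
\int_{\Omega}(2u-1+c)\,\ell^{n}d\mu&=\frac{1}{4\kappa+n}\int_{\Omega}D_{0}\ell^{n}\,d\mu,\label{idD}\\
\int_{\Omega}(2u-1)c\,\ell^{n}d\mu&=\int_{\Omega}g_{3}\,\ell^{n}d\mu.\label{idg}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Insert (\ref{split}) in (\ref{newV}). For odd $n$, parity leaves only $g_{0}$, which is (\ref{odd}). For even $n$, parity removes $g_{0}$, and Proposition \ref{two} gives (\ref{even}). Finally, add the four terms of (\ref{four}) and use (\ref{SP}) and (\ref{SQ}):
\[
\frac{1}{8}\sum_{w\in B_{2}}H(xw)=\frac{\lambda}{2}M\Big[\frac{1}{P}+\frac{1}{Q}\Big]=S[u]+S[1-u]=S[1].
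\]
Thus $\frac{1}{8}\sum_{w}K_{n}(xw,y)=\frac{1}{n!}\int\ell^{n}d\mu$, and summing over $n$ gives (\ref{bessel}).
\end{proof}

\section{The two moment identities}

\subsection{The derivative term}

We have
\[
2u-1+c=u(1+c)-(1-u)(1-c),\qquad D_{0}\ell=a(q_{1}+q_{4})-b(q_{2}-q_{3}).
\]
By (\ref{SP}), (\ref{SQ}) and (\ref{ab}),
\begin{align*}
\lambda S[2u-1+c]-S[D_{0}\ell]&=\frac{1}{2}M\Big[(1+c)\frac{\lambda^{2}-a^{2}}{P}-(1-c)\frac{\lambda^{2}-b^{2}}{Q}\Big]\\
&=M\Big[c-p(1-c^{2})\Big(\frac{1}{P}+\frac{1}{Q}\Big)\Big].
\end{align*}
This is zero by (\ref{ibp}) with $F=(PQ)^{-\kappa}$, for which $\partial_{c}F=2\kappa p(P^{-1}+Q^{-1})F$. Since $D_{0}\ell^{n}=n\ell^{n-1}D_{0}\ell$, the coefficient of $\lambda^{-4\kappa-n}$ gives (\ref{idD}).

\subsection{The determinant term}

Let $t,\lambda_{1},\lambda_{2}$ be independent variables again, and put $L=\partial_{t_{1}}\partial_{t_{4}}-c\,\partial_{\lambda_{1}}^{2}$. From the definition of $P$,
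\[
LP=-4c,\qquad(\partial_{t_{1}}P)(\partial_{t_{4}}P)-c(\partial_{\lambda_{1}}P)^{2}=4(1-c^{2})t_{1}t_{4}-4cP.
\]
The chain rule gives
\begin{align*}
LP^{-\kappa}&=4\kappa(\kappa+1)(1-c^{2})t_{1}t_{4}P^{-\kappa-2}-4\kappa^{2}cP^{-\kappa-1}\\
&=2\kappa\big((1-c^{2})\partial_{c}-2\kappa c\big)P^{-\kappa-1}.
\end{align*}
Apply $L/(4\kappa)$ to (\ref{PQ}), noting that $Q$ does not involve $t_{1},t_{4},\lambda_{1}$. Set $\lambda_{1}=\lambda_{2}=\lambda$, integrate over $c$, and use (\ref{ibp}) with $F=P^{-\kappa-1}Q^{-\kappa}$:
\begin{align*}
(4\kappa+1)\int_{\Omega}\frac{q_{1}q_{4}-cu^{2}}{(\lambda-\ell)^{4\kappa+2}}\,d\mu&=\frac{1}{2}\int Q^{-\kappa}\big((1-c^{2})\partial_{c}-2\kappa c\big)P^{-\kappa-1}d\nu\\
&=-\frac{1}{2}\int(1-c^{2})P^{-\kappa-1}\,\partial_{c}Q^{-\kappa}\,d\nu\\
&=-\kappa\,t_{2}t_{3}\,M\Big[\frac{1-c^{2}}{PQ}\Big].
\end{align*}
The same computation with $\partial_{t_{2}}\partial_{t_{3}}-c\,\partial_{\lambda_{2}}^{2}$ gives
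\[
(4\kappa+1)\int_{\Omega}\frac{q_{2}q_{3}-c(1-u)^{2}}{(\lambda-\ell)^{4\kappa+2}}\,d\mu=-\kappa\,t_{1}t_{4}\,M\Big[\frac{1-c^{2}}{PQ}\Big].
\]
When $t_{1}t_{4}=t_{2}t_{3}$ the right sides agree. As $u^{2}-(1-u)^{2}=2u-1$, subtraction leaves
\[
\int_{\Omega}\big(g_{3}-(2u-1)c\big)(\lambda-\ell)^{-4\kappa-2}d\mu=0.
\]
Expansion in powers of $1/\lambda$ gives (\ref{idg}). This proves Proposition \ref{two}, and with it Theorems \ref{main} and \ref{pure}.

\section{Closing Comments}

The determinant term has a second form in \cite{D4}, in terms of $D_{3}=q_{1}\partial_{4}+q_{4}\partial_{1}-q_{2}\partial_{3}-q_{3}\partial_{2}$:
\[
(8\kappa+n)\int_{\Omega}g_{3}\,\ell^{n}d\mu=\int_{\Omega}D_{3}\ell^{n}\,d\mu.
\]
There it is a step in the proof and requires the eight-term contiguity relation. Here it is a consequence. Both sides vanish unless $n$ is even and positive. In that case (\ref{four}), (\ref{SP}), (\ref{SQ}) and (\ref{idg}) give $\sum_{\sigma}H(x\sigma)=4S[1-g_{3}]$, so by Theorem \ref{main} the recurrence (\ref{rec}) reads
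\[
\int_{\Omega}\big((4\kappa+n)(1+g_{3})+D_{0}-g_{0}(\partial_{1}+\partial_{4})\big)\ell^{n}\,d\mu=4\kappa\int_{\Omega}(1-g_{3})\,\ell^{n}d\mu.
\]
The claim follows from the operator identity $g_{0}(\partial_{1}+\partial_{4})=\sum_{i}q_{i}\partial_{i}+D_{0}+D_{3}$, which is also used in \cite{D4}.

The restriction $\kappa>\frac{1}{2}$ is needed for $\mu$ to be a finite measure. The moments of $\mu$ are rational in $\kappa$ by Lemma \ref{disc}, and the coefficients of $K_{n}$ are rational in $\kappa$ by (\ref{rec}). So (\ref{odd}), (\ref{even}) and (\ref{newV}) also hold as identities of rational functions of $\kappa$, with the integral read as a moment functional.

Compared with Theorem \ref{pure}, formula (\ref{newV}) has one integration fewer and a bounded weight, and it covers the range $\frac{1}{2}<\kappa\leq\frac{3}{2}$ as well. Its weight $g=4u\cos\frac{\theta}{2}\left(\cos\frac{\theta}{2}+\xi_{1}\right)$ still changes sign, so it does not exhibit the positivity of $V$ proved by R\"{o}sler \cite{R}. Like \cite{D4}, the argument treats only equal parameters; formulae with two parameters can be found in \cite{AD,DL}.

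\begin{thebibliography}{99}

\bibitem{AD}B. Amri and N. Demni, Laplace-type integral representations of the generalized Bessel function and of the Dunkl kernel of type $B_{2}$, \emph{Moscow Math. J.} \textbf{17} (2017), 175--190.

\bibitem{CDL}D. Constales, H. De Bie, and P. Lian, Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel, arXiv:1610.00098.

\bibitem{DL}H. De Bie and P. Lian, The Dunkl kernel and intertwining operator for dihedral groups, arXiv:2002.09065.

\bibitem{DDY}L. Deleaval, N. Demni, and H. Youssfi, Dunkl kernel associated with dihedral groups, arXiv:1504.07220.

\bibitem{De}N. Demni, Product formula for Jacobi polynomials, spherical harmonics and generalized Bessel function of dihedral type, arXiv:0905.2265.

\bibitem{D1}C. Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

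\bibitem{D2}C. Dunkl, Operators commuting with Coxeter group actions on polynomials, \emph{Invariant Theory and Tableaux} (D. Stanton, ed.), Springer, 1990, pp. 107--117.

\bibitem{D3}C. Dunkl, Intertwining operators associated to the group $S_{3}$, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 3347--3374.

\bibitem{D4}C. Dunkl, An intertwining operator for the group $B_{2}$, \emph{Glasgow Math. J.} \textbf{49} (2007), 291--319. Theorem numbers refer to arXiv:math/0607823.

\bibitem{DX}C. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, Encyclopedia Math. Appl. \textbf{81}, Cambridge University Press, Cambridge, 2001.

\bibitem{M}M. Maslouhi, An integral expression for the Dunkl kernel in the dihedral setting, arXiv:1505.05534.

\bibitem{R}M. R\"{o}sler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} \textbf{98} (1999), 445--463.

\bibitem{RV}M. R\"{o}sler and M. Voit, Dunkl theory, convolution algebras, and related Markov processes, arXiv:2609.26394.

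\bibitem{X}Y. Xu, Intertwining operators associated to dihedral groups, arXiv:1808.03369.

\end{thebibliography}
\end{document}
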